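\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{A homotopy for Eastwood's complex on complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32L25; Secondary 53C28, 58J10}

\begin{abstract}
We add a commutator to the codifferential of a K\"ahler manifold and read off
the ellipticity and cohomology of a complex that Eastwood obtained from a
double fibration transform.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A {\em double fibration transform\/} converts cohomology on a complex manifold
into differential equations on a space of its compact complex submanifolds.
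In~\cite{E}, Eastwood carries this out for the manifold of incident points and
hyperplanes in~$\CP_n$, with $\CP_n$ itself as the parameter space. For $n=3$
the outcome is a complex
\begin{equation}\label{complex}
0\to\Lambda^0\xrightarrow{\,d\,}\Lambda^1\xrightarrow{\,d\,}\Lambda^2\to
\Lambda^{1,2}\oplus\Lambda^{2,1}\to\Lambda^{2,2}_\perp\to0,
\end{equation}
in which $\perp$ signifies orthogonality to the square of the K\"ahler
form~$\kappa$. Each arrow is $d$ followed by orthogonal projection. His main
conclusion \cite[Theorem~3.4]{E} is that this elliptic complex has cohomology
canonically isomorphic to $\C$ at $\Lambda^0$ and at $\Lambda^2$, and none
elsewhere. The proof compares two spectral sequences on an incidence variety.
One is evaluated by the Bott-Borel-Weil Theorem on the flag manifold. The
other is evaluated by complexifying the double fibration and applying the same
theorem along its fibres.

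Relatives of (\ref{complex}) are familiar in K\"ahler geometry. The part of the
de~Rham complex that it discards is dual to the deformation complex for
Hermitian-Einstein connections on a trivial line bundle. Kim~\cite{Kim} studied
such complexes by comparison with the Dolbeault complex (see also
\cite[Chapter~VII]{Ko}) and Reyes Carri\'on~\cite{RC} placed them in a general
theory of instantons. One could reach Eastwood's theorem from there, by way of
duality, a long exact sequence, and a separate examination of symbols.
Goto \cite[Proposition~4-2-3]{G} uses Hodge theory to find the first cohomology
groups of the complex, dual to~(\ref{complex}), that begins with the primitive
$(1,1)$-forms. Zhang~\cite{Z} treats analogous complexes for exceptional
holonomy.

Our purpose is to replace such arguments by a single formula. We write down a
first order operator $\delta$ that acts on (\ref{complex}) and satisfies
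$d\delta+\delta d=\Delta$, the ordinary Hodge Laplacian. The symbol of this
identity gives ellipticity and the Hodge theorem gives the cohomology, in all
degrees at once. The proof occupies \S\ref{general} and the first lines
of~\S\ref{particular}. It has no spectral sequences, long exact sequences, or
representation theory, and it works on every compact K\"ahler manifold of
dimension at least two. Altering a homotopy by a commutator is a standard
device. What we contribute is the choice of commutator, which we have not seen
elsewhere.

Since \cite{E} leaves the last two arrows of (\ref{complex}) unlabelled, we
also check in \S\ref{particular} that the transform produces the operators
just described. In \S\ref{another} we deal with the other complex whose
cohomology is determined in~\cite{E}.

\section{The general homotopy}\label{general}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $n\geq2$,
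with K\"ahler form~$\kappa$. Forms are smooth and complex-valued. We write $K$
for the adjoint of $\kappa\wedge{}$ and $\Delta=dd^*+d^*d$. The following
textbook facts are all that we need.
\begin{itemize}
\item The K\"ahler identities \cite[Proposition~3.1.12]{H}: the Laplacian
commutes with $\kappa\wedge{}$, with $K$, and with the decomposition into
types, and
\begin{equation}\label{kaehler}
d^*=i[K,\db-\partial].
\end{equation}
\item Linear algebra \cite[Corollary~1.2.28]{H}: for a $1$-form $\theta$,
\begin{equation}\label{trace}\begin{gathered}
K\kappa^n=n\kappa^{n-1},\qquad K\kappa^{n-1}=2(n-1)\kappa^{n-2},\\
K(\theta\wedge\kappa^{n-1})=(n-1)\,\theta\wedge\kappa^{n-2}.
\end{gathered}\end{equation}
\item The Hodge theorem \cite[Chapter~6]{W}: the projection $\Pi$ onto the
space $\mathcal H$ of harmonic forms and the Green operator $G$ satisfy
$1-\Pi=\Delta G$ and $d\Pi=\Pi d=0$. Both commute with every linear operator
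that commutes with~$\Delta$.
\end{itemize}

Consider the graded subbundle
$$I=\langle\kappa^{n-1}\rangle\oplus
\bigoplus_{p=n\ \mathrm{or}\ q=n}\Lambda^{p,q}\subset\Lambda^\bullet,$$
where $\langle\kappa^{n-1}\rangle$ is the line bundle spanned
by~$\kappa^{n-1}$. It contains all forms of degree $2n-1$ or~$2n$, and $d$ maps
$\Lambda^{n,q}$ to $\Lambda^{n,q+1}$ and $\Lambda^{p,n}$
to~$\Lambda^{p+1,n}$. Hence $d$ preserves $\Gamma(I)$ and there is a quotient
complex
$$E^\bullet=\Lambda^\bullet/I.$$
When $n=3$, identifying $E^\bullet$ with the orthogonal complement of $I$ turns
it into~(\ref{complex}).

The codifferential $d^*$ does not preserve~$\Gamma(I)$. To repair this, set
$$B=-i\operatorname{sgn}(p-q)\,K\enskip\mbox{on }\Lambda^{p,q}
\qquad\mbox{and}\qquad\delta=d^*+Bd-dB,$$
with $\operatorname{sgn}0=0$. Both operators commute with complex conjugation.
Since $d^2=0$, the added terms cancel from the anticommutator with~$d$, so that
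\begin{equation}\label{homotopy}
d\delta+\delta d=\Delta.
\end{equation}
The reason for our choice is that $\delta$ becomes $2\db^*$ well to one side of
the diagonal $p=q$ and $2\partial^*$ well to the other, as suits the two edges
of the Hodge diamond that lie in~$I$.

\begin{lemma}\label{key}
The operator $\delta$ preserves $\Gamma(I)$.
\end{lemma}
\begin{proof}
Suppose $\phi$ has type $(n,q)$ with $q<n$. Then $\partial\phi=0$ and
$B\phi=-iK\phi$, so (\ref{kaehler}) gives
$$\delta\phi=2i\,\partial K\phi+(iK+B)\db\phi.$$
The first term has type $(n,q-1)$. The second vanishes if $q<n-1$. If $q=n-1$,
it is $iK$ applied to an $(n,n)$-form and so lies
in~$\langle\kappa^{n-1}\rangle$. Type $(q,n)$ follows by conjugation. If $\phi$
has type $(n,n)$, then $\delta\phi$ has degree $2n-1$ and lies in~$I$.

Finally, let $\phi=f\kappa^{n-1}$ and put $\theta=(\db-\partial)f$. Now
$B\phi=0$ and $Bd\phi=iK(\db-\partial)\phi$, whence
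$$\delta\phi=2iK(\theta\wedge\kappa^{n-1})-i\,\theta\wedge K\kappa^{n-1}=0$$
by (\ref{kaehler}) and~(\ref{trace}).
\end{proof}

\begin{theorem}\label{hodge}
The complex $E^\bullet$ is elliptic, and sending a harmonic form to its class
gives an isomorphism of graded vector spaces
$$\mathcal H/(\mathcal H\cap\Gamma(I))\cong H^\bullet(\Gamma(E^\bullet),d).$$
\end{theorem}
\begin{proof}
By Lemma~\ref{key}, the identity (\ref{homotopy}) descends to~$E^\bullet$. At a
non-zero real covector the symbol of $\Delta$ is a non-zero scalar. A multiple
of the symbol of $\delta$ is therefore a contracting homotopy for the symbol
sequence, which proves ellipticity.

Orthogonal projection onto $I$ commutes with~$\Delta$, being a sum of type
projections and a constant multiple of $\kappa^{n-1}\wedge K^{n-1}$
on~$\Lambda^{n-1,n-1}$. Hence $G$ and $\Pi$ also preserve~$\Gamma(I)$, and
$$1-\Pi=d(\delta G)+(\delta G)d$$
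holds on~$\Gamma(E^\bullet)$. Thus every class has a harmonic representative.
If a harmonic form $\phi$ represents zero, then $\phi=d\psi+\chi$ with
$\chi\in\Gamma(I)$, and so $\phi=\Pi\chi\in\Gamma(I)$.
\end{proof}

\section{A particular complex}\label{particular}
Now take $M=\CP_n$ with the Fubini-Study metric. The forms
$1,\kappa,\ldots,\kappa^n$ are parallel, hence harmonic, and the Betti numbers
of $\CP_n$ show that they span~$\mathcal H$. Exactly the last two lie in~$I$.
Theorem~\ref{hodge} therefore reads as follows.

\begin{theorem}\label{main}
On $\CP_n$, for $n\geq2$, the complex $E^\bullet$ is elliptic and its
cohomology has the classes of\/ $1,\kappa,\ldots,\kappa^{n-2}$ as a basis. In
particular, on $\CP_3$ the cohomology of \eqref{complex} is $\C\cdot1$ at
$\Lambda^0$, is $\C\cdot\kappa$ at $\Lambda^2$, and is zero at the other
three places.
\end{theorem}

This is Eastwood's theorem. The remainder of this section confirms that
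$E^\bullet$, with its operators, is the complex that his transform defines.

We first recall that definition, using the same filtration as
in~\cite[\S2]{E}. Let $Z\xleftarrow{\eta}X\xrightarrow{\tau}M$ be any double
fibration in which $Z$ is a complex manifold and $\eta$ embeds the fibres of
$\tau$ as compact complex submanifolds. Let $\Lambda_X^{0,\bullet}$ be the
quotient of the forms on $X$ by the ideal generated by~$\eta^*\Lambda_Z^{1,0}$.
This ideal has closed local generators, so $d$ induces a differential~$\db_X$
and pullback induces a map of complexes
$$\rho:\Gamma(M,\Lambda^\bullet)\to\Gamma(X,\Lambda_X^{0,\bullet}).$$
Let $\Lambda_\mu^{1,0}$ be the kernel of the restriction
$\Lambda_X^{0,1}\to\Lambda_\tau^{0,1}$ to $(0,1)$-forms along the fibres, and
let $\Lambda_\mu^{r,0}$ be its exterior powers. Every $(1,0)$-covector on a
fibre comes from~$Z$, so $\Lambda_\mu^{1,0}$ is the image
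of~$\tau^*\Lambda_M^1$. It thus has local frames selected from the
$\db_X$-closed forms~$\rho(dt^j)$, where the $t^j$ are coordinates on~$M$.

It follows that $\db_X$ preserves the powers of the ideal generated
by~$\Lambda_\mu^{1,0}$. On the graded pieces
$\Lambda_\tau^{0,\bullet}\otimes\Lambda_\mu^{r,0}$ it acts, in these frames, by
applying the fibrewise $\db$-operator to the coefficients. So
$\Lambda_\mu^{r,0}$ is holomorphic along the fibres, the image of $\rho$
consists of fibrewise holomorphic sections, and the filtration has a spectral
sequence
$$E_1^{r,s}=\Gamma(M,\tau_*^s\Lambda_\mu^{r,0})\Longrightarrow
H^{r+s}(\Gamma(X,\Lambda_X^{0,\bullet}),\db_X),$$
where $\tau_*^s$ denotes the sheaf of fibrewise Dolbeault cohomology. This is
\cite[Theorem~2.4]{E}. The row $s=0$ consists of the fibrewise holomorphic
sections of $\Lambda_\mu^{\bullet,0}$, with differential~$\db_X$. Eastwood's
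complex is by definition this row for $M=\CP_n$ and
$$Z=\{(L,H)\mid L\subset H\},\qquad
X=\{(L,H,\ell)\in Z\times\CP_n\mid\ell\subset H,\ \ell\perp L\},$$
where $L$ is a line and $H$ a hyperplane in~$\C^{n+1}$.

\begin{proposition}\label{same}
For this double fibration, $\rho$ induces an isomorphism of complexes
$E^\bullet\cong\tau_*\Lambda_\mu^{\bullet,0}$, and the higher direct images
vanish.
\end{proposition}
\begin{proof}
Choose local holomorphic representatives on $Z$ and $\CP_n$: a vector $u$
spanning~$L$, a covector $h$ with kernel~$H$, and a vector $x$ spanning~$\ell$.
On $X$ we have $h(x)=0$ and $\langle u,x\rangle=0$, the inner product being
linear in its first argument. Differentiating shows that
$$\alpha=h(dx)\in\tau^*\Lambda^{1,0}\quad\mbox{and}\quad
\beta=\langle u,dx\rangle\in\tau^*\Lambda^{0,1}$$
lie in~$\eta^*\Lambda_Z^{1,0}$. Since $Z$ and the fibres of $\tau$ have complex
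dimensions $2n-1$ and $2n-3$, the rank of $\Lambda_\mu^{1,0}$ is~$2n-2$.
Therefore $\Lambda_\mu^{1,0}=\tau^*\Lambda^1/\langle\alpha,\beta\rangle$.

Fix $\ell$ and put $V=\Lambda^{1,0}_\ell$ and $W=\Lambda^{0,1}_\ell$. The linear
maps $h\mapsto\alpha$ and $u\mapsto\beta$ identify the fibre with the divisor
$F\subset\mathbb P(V)\times\mathbb P(W)$ of bidegree $(1,1)$ given by $h(u)=0$,
equivalently by $\alpha\wedge\beta\wedge\kappa^{n-1}=0$. Over $F$, the bundle
$\Lambda_\mu^{1,0}$ is the sum $Q_V\oplus Q_W$ of the tautological quotient
bundles. The holomorphic structures agree because the constant sections span
and are holomorphic for both.

On $\mathbb P(V)\cong\CP_{n-1}$, wedging with $\alpha$ gives the resolution
$$0\to\cO(-p)\to V\otimes\cO(1-p)\to\cdots\to\Lambda^pV\otimes\cO
\to\Lambda^pQ_V\to0,$$
and $\cO(-1),\ldots,\cO(1-n)$ have no cohomology \cite[Theorem~III.5.1]{Ha}.
So for $p\leq n-1$ the cohomology of $\Lambda^pQ_V$ is $\Lambda^pV$, in degree
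zero. Likewise $(\Lambda^pQ_V)(-1)$ has no cohomology for $p\leq n-2$, and it is
the trivial line bundle for $p=n-1$. The same holds for~$W$. Tensor
$0\to\cO(-1,-1)\to\cO\to\cO_F\to0$ with $\Lambda^pQ_V\boxtimes\Lambda^qQ_W$ and
use the K\"unneth formula. For $p,q\leq n-1$, we find no higher cohomology
on~$F$ and a surjection
$$\rho:\Lambda^{p,q}_\ell\to H^0(F,\Lambda^pQ_V\boxtimes\Lambda^qQ_W).$$
It is injective unless $p=q=n-1$, when its kernel is a line. That line is
spanned by~$\kappa^{n-1}$, since a form vanishes modulo $\alpha$ and $\beta$
exactly when its product with $\alpha\wedge\beta$ is zero. If $p=n$ or $q=n$,
the target is zero. The kernel of $\rho$ at $\ell$ is therefore~$I_\ell$.

By homogeneity under ${\mathrm{SU}}(n+1)$, the fibres and their holomorphic
bundles form a locally trivial family, so these statements pass to the direct
images. As $\rho$ is a map of complexes, the operators correspond.
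\end{proof}

Thus the spectral sequence degenerates, and Theorem~\ref{main} also returns the
cohomology of $\db_X$ found in \cite[Proposition~3.2]{E}.

\section{Another particular complex}\label{another}
Twisting the transform by a line bundle leads to a second complex on~$\CP_3$,
shown to be elliptic and globally exact in \cite[Theorem~3.7]{E}. Its operators
are written out after that theorem. In terms of $N=\cO(-3)$, which is
$(2\,|\,{-1},{-1},{-1})$ in the notation used there, its complex conjugate is
\begin{equation}\label{folded}
0\to N\xrightarrow{\,(\db,0)\,}
(\Lambda^{0,1}\otimes N)\oplus(\Lambda^{0,3}\otimes N)\to
\Lambda^{0,2}\otimes N\to0.
\end{equation}
The last operator is $\db$ on the first summand. On the second it is the
$(1,0)$-part $\partial$ of the Chern connection, followed by the inverse of
$\kappa\wedge{}:\Lambda^{0,2}\to\Lambda^{1,3}$. This inverse is~$K$, and the
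Nakano identity $\db^*=-i[K,\partial]$ \cite[Lemma~5.2.3]{H} gives
$K\partial=i\db^*$ on $\Lambda^{0,3}\otimes N$. After rescaling that summand,
the last operator is therefore $(a,b)\mapsto\db a+\db^*b$. In other words,
(\ref{folded}) is the Dolbeault complex of $N$ with its final arrow turned
back, a construction well known in gauge theory (see, for example,
\cite[\S3.1]{T}).

\begin{theorem}
The complex \eqref{folded} on $\CP_3$ is elliptic and globally exact.
\end{theorem}
\begin{proof}
All the cohomology of $\cO(-3)$ on $\CP_3$ vanishes
\cite[Theorem~III.5.1]{Ha}. By the Hodge theorem for~$\db$, each
$\Gamma(\Lambda^{0,q}\otimes N)$ is then the orthogonal sum of the images of
$\db$ and~$\db^*$. Consequently the first operator is injective and the last is
surjective. If $\db a+\db^*b=0$, both terms vanish by orthogonality. Then $a$
is $\db$-exact and $b$ is harmonic, hence zero. The Dolbeault symbol sequence
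is exact too, so the same argument, now in finite dimensions, proves
ellipticity.
\end{proof}

\end{document}
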